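\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
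\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\age}{age}

\title{Exponentially many ball quotients with prescribed irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calM_{n,q}$ be the finite set of minimal surfaces of general type with $\chi(\calO)=n$, $c_2=3n$, and irregularity $q$. Stover proved that $\calM_{n,1}$ is always nonempty and that its size grows at least linearly. We prove that
\[
\#\calM_{n,q}\ \ge\ C\,2^{n/24}\,(n/66)^{q-1}
\]
for every $q\ge 0$ and every multiple $n$ of $6$ with $n>24(q+1)$, where $C>0$ is an absolute constant. Along this progression the growth is therefore at least exponential for each fixed $q$, and it has the largest possible type $n^{cn}$ when $q$ is proportional to $n$. The surfaces are \'etale covers of one regular ball quotient with $c_1^2=54$, which we construct without computer calculation.
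\end{abstract}

\section{Introduction}\label{sec:intro}

The geography problem for surfaces of general type asks which numerical invariants occur, and how many surfaces realize them. We consider it on the Bogomolov--Miyaoka--Yau line $c_1^2=3c_2$. The minimal surfaces of general type on this line are the \emph{ball quotients} $\bbB^2/\Gam$, where $\Gam<\PU(2,1)$ is a torsion-free cocompact lattice. By Noether's formula, they are those with $c_2=3\chi(\calO)$. Stover \cite{Stover} showed that every positive value of $\chi(\calO)$ is attained by a ball quotient of irregularity $q=1$. Our first result allows any irregularity in a linear range.

\begin{thm}\label{thm:exists}
Let $q\ge0$, and let $n>24(q+1)$ be divisible by $6$. Then there is a smooth minimal complex projective surface of general type with irregularity $q$, geometric genus $p_g=n+q-1$, and $c_2=3n$.
\end{thm}

Write $\calM_{n,q}$ for the set of isomorphism classes of ball quotients with $\chi(\calO)=n$ and irregularity $q$. Thus $\calM_{n,1}$ is the moduli space of surfaces with $q=1$, $p_g=n$, and $c_2=3p_g$. Stover's bound is $\#\calM_{n,1}>Cn$ \cite[Thm.\ 2]{Stover}. Our main result is the following.

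\begin{thm}\label{thm:moduli}
There are absolute constants $C_1,C_2>0$ such that, for all $n$ and $q$ as in Theorem \ref{thm:exists},
\begin{equation}\label{eq:bounds}
C_1\,2^{n/24}\left(\frac{n}{66}\right)^{q-1}\ \le\ \#\calM_{n,q}\ \le\ n^{C_2n}.
\end{equation}
In particular, $\#\calM_{n,1}\ge C_1\,2^{n/24}$ for every multiple $n\ge54$ of $6$.
\end{thm}

The same method covers a second arithmetic progression. For $q=1$ this progression consists of the multiples of $10$.

\begin{thm}\label{thm:five}
Fix $q\ge0$. Then $\#\calM_{n,q}\ge 2^{n/40}$ for all sufficiently large $n$ with $n\equiv5(q+1)\pmod{10}$.
\end{thm}

The upper bound in \eqref{eq:bounds} is due to Gelander \cite[Thm.\ 1.11]{Gelander}, who proved that there are at most $v^{cv}$ complex hyperbolic $2$-manifolds of volume at most $v$. The stronger bound $\#\calM_{n,1}<e^{Cn}$ is stated in \cite{Stover} with a reference to that theorem. However, the cited theorem has an additional logarithm in the exponent, and we do not know whether the stronger bound holds. If it does, then Theorem \ref{thm:moduli} gives the true growth type of $\#\calM_{n,1}$ along the multiples of $6$. Our results do not improve Stover's lower bound when $n$ is divisible by neither $6$ nor $10$.

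The surfaces in \cite{Stover} are abelian covers of the Cartwright--Steger surface \cite{CS}, so their number is limited by the subgroup growth of $\bbZ^2$. Faster growth comes from lattices that map onto free or Fuchsian groups. This is how real hyperbolic manifolds are counted in \cite{BGLM}. Lattices in $\PU(2,1)$ with Fuchsian quotients go back to Livn\'e \cite{Livne}; see \cite{Deraux,LS} for recent applications, and \cite{Sommese} for the use of base change in geography. Counting subgroups of a free or surface group produces covers whose first betti number grows linearly with the degree. We know of no earlier exponential lower bound for ball quotients of bounded irregularity.

To keep the irregularity fixed we use a Fuchsian quotient with torsion,
\begin{equation}\label{eq:Delta}
\Del=\langle v_1,v_2,u_1,u_2\mid v_1^2=v_2^2=u_1^4=u_2^4=v_1v_2u_1u_2=1\rangle,
\end{equation}
which has exponentially many subgroups of any given genus. This requires a smooth ball quotient with a fibration having enough multiple fibers, together with control of the $1$-forms on its covers. Both are supplied by the next result.

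\begin{thm}\label{thm:nojump}
There is a ball quotient $S$ with $c_1^2=54$, $p_g=5$, and $q=0$, and a nonisotrivial fibration $S\to\bbP^1$ of genus $13$ with multiple fibers of multiplicities $2,2,4,4$, that have the following property. Let $\pi_1(S)\to\Del$ be the induced surjection, and let $\Del'\le\Del$ be a finite index subgroup that is contained in no subgroup of index $2$. Then the irregularity of the associated \'etale cover $S_{\Del'}$ of $S$ equals the genus of $\Del'$.
\end{thm}

The volume of a ball quotient is proportional to $\chi(\calO)$, and by Mostow rigidity its fundamental group determines it up to complex conjugation. Theorem \ref{thm:moduli} therefore has the following consequence.

\begin{cor}\label{cor:volume}
There is a constant $c>0$ such that, for each $q\ge0$ and all sufficiently large $v$, there are at least $e^{cv}$ pairwise nonhomeomorphic closed complex hyperbolic $2$-manifolds of volume at most $v$ with first betti number $2q$.
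\end{cor}

A remark at the end of \cite{Stover} predicts that $\calM_{n,0}$ is nonempty for infinitely many $n$ and has unbounded size. The case $q=0$ of Theorem \ref{thm:moduli} gives this with an exponential rate. At the other end of our range, the two sides of \eqref{eq:bounds} have the same type.

\begin{cor}\label{cor:sharp}
Fix $0<\epsilon<1/24$. For large multiples $n$ of $6$ and $\epsilon n\le q<n/24-1$, the ratio $\log(\#\calM_{n,q})/(n\log n)$ lies between two positive constants that depend only on $\epsilon$.
\end{cor}

\section{Preliminaries}\label{sec:prelims}

Automorphisms and permutations are composed from right to left, and fibrations have connected fibers.

\subsection{Livn\'e's lattice}\label{ssec:Livne}

Let $F=\langle a,b\rangle$ be the fundamental group of a once-punctured torus, and put $c=aba^{-1}b^{-1}$. The orbifold fundamental group of the moduli space $\mathfrak{M}_{1,2}$ of two-pointed curves of genus one is the group $\Mod$ of automorphisms of $F$ that have determinant $1$ on $F^{ab}$. We identify $F$ with its group of inner automorphisms, so $\psi f\psi^{-1}=\psi(f)$ for $\psi\in\Mod$ and $f\in F$. Forgetting the second marked point induces the exact sequence
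\[
1\longrightarrow F\longrightarrow\Mod\longrightarrow\SL_2(\bbZ)\longrightarrow1,
\]
and we write $\bar\psi$ for the image of $\psi$ in $\SL_2(\bbZ)$.

For a positively oriented basis $(x,y)$ of $F$, define
\[
\tau_{x,y}:(x,y)\mapsto(x,yx),\qquad \iota_{x,y}:(x,y)\mapsto(x^{-1},y^{-1}).
\]
Then $x$ commutes with $\tau_{x,y}$, and
\begin{equation}\label{eq:iota}
\iota_{x,y}\,\tau_{x,y}\,\iota_{x,y}=x\,\tau_{x,y}.
\end{equation}
The $\tau_{x,y}$ are the Dehn twists about nonseparating curves, and we call them simply \emph{twists}. They form one conjugacy class in $\Mod$, and two twists with the same image in $\SL_2(\bbZ)$ are conjugate under $F$. Dehn twists about separating curves are $F$-conjugate to $c^{\pm1}$, and every $\Mod$-conjugate of $c$ is an $F$-conjugate of $c$.

The compactification $\Mbar_{1,2}$ is the universal curve over $\Mbar_{1,1}$. Its boundary consists of the zero section and the nodal cubic. For $z\in\Mbar_{1,2}$, the local fundamental group at $z$ of the complement of the boundary is a subgroup $L<\Mod$, defined up to conjugacy. It is an extension of the automorphism group of the stable curve $z$ by the free abelian group generated by the Dehn twists about its vanishing cycles. These \emph{local groups} are of three types.
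\begin{enumerate}
\item[(i)] If $z$ lies on a smooth elliptic curve, then $L$ has finite image in $\SL_2(\bbZ)$, and $L\cap F$ is trivial or conjugate to $\langle c\rangle$.
\item[(ii)] If $z$ is a smooth point of the nodal cubic, then the center of $L$ contains a twist $\tau$, and $L\cap F$ is trivial or conjugate to $\langle c\rangle$.
\item[(iii)] If $z$ is the node, then $L=\langle\tau,x\rangle\rtimes\langle\iota_{x,y}\rangle$ with $\tau=\tau_{x,y}$ for some basis $(x,y)$, and $L\cap F=\langle x\rangle$.
\end{enumerate}
In the last two cases $L$ maps into the cusp stabilizer $\pm\langle\bar\tau\rangle$. In case (iii) it maps onto this stabilizer, so the groups of type (iii) over a given cusp are all conjugate under $F$.

Give $\Mbar_{1,2}$ the orbifold structure with branching order $8$ along the nodal cubic and $4$ along the zero section. Its fundamental group is
\[
\Lam=\Mod/R,
\]
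where $R$ is the normal closure of $\tau_{a,b}^8$ and $c^4$. Livn\'e \cite{Livne} proved that this orbifold is uniformized by $\bbB^2$. This is the case $(N,d)=(8,4)$ of his construction; see also \cite[\S16]{DM} and \cite{Kapovich}. Thus $\Lam$ is a cocompact lattice in $\PU(2,1)$, and its point stabilizers are the images of the local groups. The five strata of $\Mbar_{1,2}$ have orbifold Euler characteristics $\frac1{12},-\frac1{12},-\frac12,\frac12,\frac12$, so
\begin{equation}\label{eq:euler}
e(\Lam)=\frac1{12}-\frac1{12\cdot4}-\frac1{2\cdot8}+\frac1{2\cdot32}+\frac1{2\cdot64}=\frac3{128}.
\end{equation}

\subsection{Base change}\label{ssec:base}

Let $X$ be a ball quotient with a nonisotrivial fibration $X\to\bbP^1$ of genus $g$ having fibers of multiplicities $m_1,\dots,m_r$. The fibration induces a surjection from $\pi_1(X)$ onto
\[
\Theta=\langle g_1,\dots,g_r\mid g_1^{m_1}=\dots=g_r^{m_r}=g_1\cdots g_r=1\rangle.
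\]
A subgroup $\Theta'\le\Theta$ of index $k$ determines a branched cover $C_{\Theta'}\to\bbP^1$ and an \'etale cover $X_{\Theta'}\to X$, both of degree $k$. The surface $X_{\Theta'}$ is the normalization of $X\times_{\bbP^1}C_{\Theta'}$. The \emph{genus} of $\Theta'$ is the genus $h$ of $C_{\Theta'}$. For a permutation $\sigma$ of $k$ points, let $\ind\sigma$ be $k$ minus the number of cycles of $\sigma$. The Riemann--Hurwitz formula for the action on $\Theta/\Theta'$ reads
\begin{equation}\label{eq:RH}
\sum_{i=1}^r\ind g_i=2k-2+2h.
\end{equation}

\begin{lem}\label{lem:distinct}
There is a constant $d$, depending only on $X\to\bbP^1$, such that any given surface is isomorphic to $X_{\Theta'}$ for at most $dk$ subgroups $\Theta'$ of index $k$.
\end{lem}

\begin{proof}
Suppose that $X_{\Theta'}$ has two different fibrations of genus $g$, with general fibers $D_1$ and $D_2$. Then $(D_1+D_2)^2\ge2$ and $K\cdot(D_1+D_2)=4g-4$, so the Hodge index theorem gives $2kK_X^2\le(4g-4)^2$. Only finitely many subgroups satisfy this inequality, and we may ignore them.

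For any other subgroup, the surface $X_{\Theta'}$ determines its genus $g$ fibration. It therefore determines the curve $C=C_{\Theta'}$ and the rational map from $C$ to the coarse moduli space of genus $g$ curves. This map is $\mu\circ\pi$, where $\pi:C\to\bbP^1$ is the covering and $\mu$ is the nonconstant moduli map of $X\to\bbP^1$. Let $d$ be the degree of $\mu$ onto its image. An embedding of the function field of the image into $\bbC(C)$ has at most $d$ extensions to $\bbC(\bbP^1)$, so there are at most $d$ possibilities for $\pi$. Each of them determines $\Theta'$ up to conjugacy, and $\Theta'$ has at most $k$ conjugates.
\end{proof}

\subsection{Joining permutations}\label{ssec:join}

We will assemble large transitive actions from small ones. The device is a form of Higman's method of joining coset diagrams along handles, as developed by Conder \cite{Conder}.

\begin{lem}\label{lem:join}
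Let $w$ be a permutation of a finite set, let $P$ be a subset with $P\cap w(P)=\emptyset$, and let $t$ be a permutation supported on $P$. Put
\[
j(w,t)=t\cdot wt^{-1}w^{-1}.
\]
Then $j(w,t)$ agrees with $t$ on $P$ and has support $\supp t\cup w(\supp t)$. It has the same order as $t$, and $\ind j(w,t)=2\ind t$. Moreover $j(w,t)\,w=twt^{-1}$, and this permutation maps $P$ onto $w(P)$.
\end{lem}

\begin{proof}
The permutations $t$ and $wt^{-1}w^{-1}$ have the same cycle type and are supported on the disjoint sets $P$ and $w(P)$. For the last claim, note that $t$ preserves $P$ and fixes $w(P)$ pointwise.
\end{proof}

\section{Proofs of Theorems \ref{thm:exists}--\ref{thm:nojump}}\label{sec:proofs}

We begin with the construction of $S$, in the notation of \S\ref{ssec:Livne}. Let $N$ be the kernel of the map from $F$ onto the group
\[
G=\langle a,b\mid b^8=1,\ a^4=b^4,\ aba^{-1}=b^{-1}\rangle
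\]
of order $32$. In $G$, the element $a^2$ is central, $\kappa=a^4=b^4$ is an involution, and $c=b^{-2}$ has order $4$. The Frattini subgroup is $\Phi=\langle a^2,b^2\rangle$, of order $8$. The abelian subgroup $H=\langle a^2,b\rangle$ has index $2$, and it is characteristic because it is the centralizer of $[G,G]$. Every element outside $H$ has square $a^{\pm2}$, and every element outside $\Phi$ has fourth power $\kappa$. In particular, each member of a basis of $F$ has order $8$ in $G$.

Let $\Mod_N$ be the normalizer of $N$ in $\Mod$. We write $\equiv$ for equality in $\Mod_N/N$, a group that contains $G$ as a normal subgroup. Set
\[
\alpha=\tau_{a,b},\qquad \beta=\tau_{b,a^{-1}},\qquad \gamma=\tau_{ba^2,a^{-1}},\qquad \phi=\iota_{a,b}\,\alpha^4.
\]
By \eqref{eq:iota} we have
\begin{equation}\label{eq:phi}
\phi^2=a^4\alpha^8,\qquad \alpha\phi\alpha^{-1}=a^{-1}\phi.
\end{equation}
The automorphisms $\alpha^4$, $\phi$, and $\beta$ lie in $\Mod_N$, since they induce the following automorphisms of $G$:
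\[
\alpha^4:(a,b)\mapsto(a,b^5),\qquad \phi:(a,b)\mapsto(a^{-1},b^3),\qquad \beta:(a,b)\mapsto(b^{-1}a,b).
\]
The matrices
\[
\bar\phi=-\begin{pmatrix}1&4\\0&1\end{pmatrix},\qquad
\bar\beta=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\bar\gamma=\begin{pmatrix}-1&4\\-1&3\end{pmatrix}
\]
have product $1$. Hence $\phi\beta\gamma\in F$, and $\gamma\in\Mod_N$ as well. On $G$, the automorphism $\beta^2$ is conjugation by $b^{-1}$. The automorphism $\gamma^2$ fixes $ba^2$ and sends $a$ to $(ba^2)^{-2}a=b^2a$, so it is conjugation by $b$. In particular, $\alpha^8$, $\beta^8$, and $\gamma^8$ centralize $G$.

Now define elements of $\Mod_N$ by
\[
v_1=b^2a\,\phi,\qquad v_2=\beta v_1\beta^{-1},\qquad u_1=\beta^2a,\qquad u_2=(v_1v_2u_1)^{-1}.
\]
We associate with them the twists $\alpha$, $\beta\alpha\beta^{-1}$, $\beta$, and $\gamma$, respectively.

\begin{lem}\label{lem:powers}
We have $v_1^2\equiv\alpha^8$ and $v_2^2\equiv\beta\alpha^8\beta^{-1}$. If $\tau$ is the twist associated with $u_i$, then $u_i^4\equiv\tau^8$. Moreover, $u_i^2$ centralizes $G$ and is congruent to an element of $a^2\langle b^2\rangle\tau^4$.
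\end{lem}

\begin{proof}
By \eqref{eq:phi}, $v_1^2=b^2a\,\phi(b^2a)\,\phi^2\equiv b^2ab^6a^{-1}\kappa\alpha^8\equiv\alpha^8$. Conjugating by $\beta$ gives the claim for $v_2$.

Next we check that $u_i\equiv g\tau^2$ for some $g\in G\ssm H$. This is clear for $u_1$. For $u_2$, write $v_1\beta=f\gamma^{-1}$ with $f\in F$. Then
\[
u_2^{-1}=(v_1\beta)^2a=f\,\gamma^{-1}(f)\,\gamma^{-2}a,
\]
and $f\gamma^{-1}(f)$ maps into $H$ because $H$ is characteristic of index $2$. Since $a\notin H$, the assertion follows.

In both cases $\tau^2\equiv b^{\pm1}\zeta$, where $\zeta$ centralizes $G$. Thus $u_i\equiv g'\zeta$ with $g'\in G\ssm H$. It follows that $u_i^2\equiv a^{\pm2}\zeta^2$ and $u_i^4\equiv\kappa\zeta^4$. As $\tau^4\equiv b^{\pm2}\zeta^2$ and $\tau^8\equiv\kappa\zeta^4$, this proves the lemma.
\end{proof}

In $\PSL_2(\bbZ)$, the images of $\phi$ and $\beta$ freely generate the congruence subgroup $\Gam^0(4)$. This group has index $6$ and genus $0$, and its three cusp stabilizers are generated by the images of $\phi$, $\beta$, and $\gamma$. The images of $v_1,v_2,u_1$ freely generate its index $2$ subgroup of words with even exponent sum in $\beta$. Therefore
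\[
\Pi=\langle\bar v_1,\bar v_2,\bar u_1\rangle<\SL_2(\bbZ)
\]
is free on these generators, does not contain $-1$, and has index $24$. Its modular curve is $\bbP^1$, with four cusps of widths $4,4,2,2$ whose stabilizers are generated by $\bar v_1,\bar v_2,\bar u_1,\bar u_2$. Put
\[
\wt\Gam=\langle N,v_1,v_2,u_1\rangle.
\]
Freeness of $\Pi$ gives $\wt\Gam\cap F=N$. Hence $\wt\Gam/N\cong\Pi$, and $\wt\Gam$ has index $32\cdot24=768$ in $\Mod$.

\begin{prop}\label{prop:lattice}
The group $\wt\Gam$ contains $R$, the quotient $\wt\Gam/NR$ is the group $\Del$ of \eqref{eq:Delta}, and $\Gam=\wt\Gam/R$ is a torsion-free subgroup of $\Lam$.
\end{prop}

\begin{proof}
All conjugates of $c^4$ lie in $N$. Every twist is $\wt\Gam$-conjugate to $f\tau f^{-1}$, where $f\in F$ and $\tau$ is one of our four twists. Since $\tau^8$ centralizes $G$ we have $f\tau^8f^{-1}\equiv\tau^8$, and this lies in $\wt\Gam$ by Lemma \ref{lem:powers}. Thus $R\le\wt\Gam$. The same argument shows that the image of $R$ in $\Pi$ is the normal closure of $\bar v_1^2,\bar v_2^2,\bar u_1^4,\bar u_2^4$, so $\wt\Gam/NR=\Del$.

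Suppose that $\delta\in\wt\Gam$ has prime order in $\Lam$. It then fixes a point of $\bbB^2$. After multiplying it by an element of $R$, we may assume that it lies in a local group $L$. By the orders of $c$ and of basis elements in $G$, the group $N\cap L$ is trivial, or generated by a conjugate of $c^4$, or generated by $x^8=(x\tau_{x,y})^8\tau_{x,y}^{-8}$. Since $x\tau_{x,y}$ is a twist, $N\cap L\le R$ in all cases. Hence $\bar\delta\ne1$. As $\Pi$ is torsion-free, $L$ has type (ii) or (iii).

Conjugating in $\wt\Gam$, we may assume that $L=fL_0f^{-1}$, where $f\in F$ and the twist $\tau$ of $L_0$ is one of our four twists. In type (iii) we may also assume that $L_0$ is attached to the basis that defines $\tau$. Then $\delta$ is congruent to a power of the generator associated with $\tau$. We can reduce the exponent by multiplying $\delta$ by powers of $f\tau^8f^{-1}\in L\cap R$. The reduced exponent is nonzero because $N\cap L\le R$, and the image of $\delta$ in $\Del$ cannot have order $4$. This leaves $\delta\equiv u_i^2$ and $\delta\equiv v_i$. Put $\delta_0=f^{-1}\delta f\in L_0$.

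Suppose that $\delta\equiv u_i^2$. Then $\delta_0\equiv u_i^2$ too, so by Lemma \ref{lem:powers} the element $\delta_0\tau^{-4}$ of $L_0\cap F$ maps into $a^2\langle b^2\rangle=\Phi\ssm\langle b^2\rangle$. However, the image of $L_0\cap F$ in $G$ is contained in $\langle b\rangle$ or in $\langle ba^2\rangle$, and both of these meet $\Phi$ in $\langle b^2\rangle$. This is a contradiction.

Suppose that $\delta\equiv v_1$, so $\tau=\alpha$. Since $\phi$ acts trivially on $G/\Phi$, we have $\delta_0=f_0\phi$ for some $f_0\in F$ whose image in $G$ lies in $a\Phi$. If $L_0$ has type (ii), then $\delta_0$ commutes with $\alpha$, and \eqref{eq:phi} gives $\alpha(f_0)=f_0a$. The exponent sum of $b$ in $f_0$ is then $1$, which is impossible for an element mapping to $a\Phi$. If $L_0$ has type (iii), then $f_0$ is a power of $a$, so $\delta_0^2=a^4\alpha^8$ by \eqref{eq:phi}. This contradicts $\delta_0^2\equiv f^{-1}\alpha^8f\equiv\alpha^8$. The case $\delta\equiv v_2$ is excluded by the same argument, conjugated by $\beta$.
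\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nojump}]
Let $S=\bbB^2/\Gam$. By \eqref{eq:euler} we have $c_2(S)=768\cdot3/128=18$, so $c_1^2(S)=54$ and $\chi(\calO_S)=6$. The surface $S$ fibers over the modular curve $\bbP^1$ of $\Pi$. The general fiber is a connected $G$-cover of an elliptic curve, branched to order $4$ over one point, so it has genus $13$. The fibration is nonisotrivial, because the elliptic curve varies and a curve of genus $13$ has only finitely many automorphisms. The branching order along the nodal cubic is $8$ and the cusps have widths $4,4,2,2$, so the fibers over the cusps have multiplicities $2,2,4,4$. The induced surjection is the map $\Gam\to\Del$ of Proposition \ref{prop:lattice}. It remains to compute the irregularity of $S_{\Del'}$; the case $\Del'=\Del$ will give $q(S)=0$ and $p_g(S)=5$.

Since $[R,F]\le R\cap F\le N$, conjugation defines an action of $\Del$ on $G$. Choose a torsion-free normal subgroup $\Del_0$ of finite index in $\Del$ that lies in $\Del'$ and acts trivially on $G$. Its preimage $\wt\Gam_0$ in $\wt\Gam$ is normal in $F\wt\Gam$, with quotient $G\rtimes(\Del/\Del_0)$. This finite group acts on $Y=S_{\Del_0}$ and on $B=C_{\Del_0}$, compatibly with the fibration $Y\to B$, and $G$ acts trivially on $B$. Put
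\[
V=H^0(Y,\Omega^1)/H^0(B,\Omega^1).
\]
Taking invariants, we see that $q(S_{\Del'})$ is the genus of $\Del'$ plus $\dim V^{\Del'}$. We must show that $V^{\Del'}=0$.

We first study $V$ as a representation of $G$. Let $Y_\infty$ be the fiber over the cusp of $B$ with monodromy $\bar\alpha^8$, and let $Z$ be its normalization. The restriction map $V\to H^0(Z,\Omega^1)$ is injective. Indeed, a holomorphic $1$-form on $Y$ is closed, and if it vanishes on $Z$ then it has no periods on $Y_\infty$. It is then exact on a neighborhood that retracts onto $Y_\infty$. Its primitive is constant on the nearby fibers, so the form vanishes along all fibers and comes from $B$.

The surface $Y/G$ is the pullback to $B$ of the universal curve over $\Mbar_{1,1}$. As $\alpha^8\in\wt\Gam_0$, the map $Y\to Y/G$ is unramified at a general point of the nodal cubic below $Y_\infty$. Thus $Z$ is a possibly disconnected $G$-cover of $\bbP^1$, branched over the two preimages of the node and over the origin. Its local monodromies are the boundary loops of the punctured torus cut along $a$, namely
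\[
g_1=a,\qquad g_2=ba^{-1}b^{-1},\qquad g_3=c^{-1}.
\]
For a matrix $A$ of finite order with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, put $\age A=\sum\theta_j$. By the Chevalley--Weil formula \cite{CW} and Frobenius reciprocity, an irreducible representation $\rho$ of $G$ occurs in $H^0(Z,\Omega^1)$ with multiplicity
\[
\dim\rho^{\langle a,c\rangle}-\dim\rho+\sum_{i=1}^3\age\rho(g_i)
=\dim\rho^{\langle a,c\rangle}-\dim\rho^{\langle a\rangle}+\age\rho(c^{-1}).
\]
(The opposite orientation convention replaces $\rho$ by its dual, which does not affect what follows.) This is zero when $\dim\rho=1$. Otherwise $\dim\rho=2$, since $H$ is abelian of index $2$. Then $\rho(c)$ is nontrivial of determinant $1$, so the multiplicity is $1-\dim\rho^{\langle a\rangle}$. As $\rho(a)$ is not a scalar, the multiplicity vanishes if $\rho(a^2)=1$. We conclude that $V=\bigoplus V_\rho$ is a sum of pairwise nonisomorphic irreducible representations $\rho$ of dimension $2$, each with $\rho(a^2)\ne1$.

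Next we record the action of $\Del$ on $G$. Put $a_1=b^{-1}a$, so that $a_1^2=a^2$. Then $u_1$ acts as conjugation by $a_1$, and
\[
v_1:(a,b)\mapsto(a^3,b^5),\qquad v_2:(a_1,b)\mapsto(a_1^3,b^5).
\]
It follows that $v_2(a)=a^{-1}$, and that $v_1v_2:(a,b)\mapsto(\kappa a,b)$ is conjugation by $b^2$. These automorphisms are trivial on $G/\Phi$, so the image of $\Del$ in $\Aut(G)$ is a $2$-group. Every proper subgroup of a finite $2$-group lies in a subgroup of index $2$. Our hypothesis therefore implies that $\Del'$ and $\Del$ have the same image in $\Aut(G)$.

Now let $\omega\in V^{\Del'}$, and suppose that its component $\omega_\rho\in V_\rho$ is nonzero. Suppose also that $\delta\in\Del'$ and $g\in G$ satisfy $\rho(\delta(x))=\rho(gxg^{-1})$ for all $x\in G$. Then $\delta$ permutes the summands of $V$ and preserves $V_\rho$, so it fixes $\omega_\rho$. By Schur's lemma it acts on $V_\rho$ as a scalar multiple of $\rho(g)$. Hence $\omega_\rho$ is an eigenvector of $\rho(g)$. Applying this to elements of $\Del'$ that act on $G$ like $u_1$ and $v_1v_2$, we find that $\omega_\rho$ is an eigenvector of both $\rho(a_1)$ and $\rho(b^2)$.

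If $\rho(\kappa)=-1$, these two matrices anticommute, so they have no common eigenvector. If $\rho(\kappa)=1$, then the scalar $\rho(a^2)$ is $-1$. Also $\rho(c)=-1$, since it is an involution of determinant $1$. Thus $\rho(a_1)$ and $\rho(b)$ anticommute, and $\rho(v_2(x))=\rho(bxb^{-1})$ for all $x\in G$. So $\omega_\rho$ is a common eigenvector of $\rho(a_1)$ and $\rho(b)$, which is again impossible. Therefore $V^{\Del'}=0$.
\end{proof}

The first two theorems now reduce to counting subgroups of $\Del$.

\begin{proof}[Proof of Theorems \ref{thm:exists} and \ref{thm:moduli}]
We use four kinds of \emph{tiles}. Each is a finite set with permutations $u$, $v$, $w=vu$ and with marked points called the entry and the exit.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{tile}&\text{size}&u&v&w=vu&\text{entry}&\text{exit}\\ \hline
\mathsf A&4&(1\,2\,3\,4)&1&(1\,2\,3\,4)&1&3\\
\mathsf B&4&(1\,3)&(1\,2)(3\,4)&(1\,4\,3\,2)&1&3\\
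\mathsf C&5&(1\,2\,3\,4)&(1\,5)(2\,3)&(1\,3\,4\,5)&1&4\\
\mathsf D&2&(1\,2)&1&(1\,2)&\text{none}&1
\end{array}
\]
On each tile, $\langle u,v\rangle$ is transitive, $u^4=v^2=w^4=1$, and $w$ sends marked points to unmarked points. On a tile of size $p$ we have $\ind u+\ind v+\ind w=2p-2$.

Write $k=n/6=4m+r$ with $r\in\{5,6,7,8\}$. The hypothesis on $n$ says that $k\ge4q+5$, so $m\ge q$. Form a row of tiles that starts with the \emph{head} $\mathsf C$, $\mathsf{DB}$, $\mathsf{DC}$, or $\mathsf{AB}$, according as $r=5,6,7,8$, and continues with a \emph{tail} of $m$ tiles of types $\mathsf A$ and $\mathsf B$. The disjoint union of the tiles has $k$ points, and $u,v,w$ act on it. Let $t$ be a product of $q$ disjoint transpositions of marked points that lie in tiles of type $\mathsf A$ in the tail. Let $s$ be the involution that exchanges the exit of each tile but the last with the entry of the next tile. Define
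\[
u_1=u,\qquad v_2=j(w,t)\,v,\qquad v_1=j(twt,s),\qquad u_2=(v_1v_2u_1)^{-1}.
\]

We apply Lemma \ref{lem:join} twice, with $P$ the set of marked points. The supports of $j(w,t)$ and $v$ are disjoint, so $v_1^2=v_2^2=1$. Also $v_2u_1=twt$ and $v_1v_2u_1=stwts$, so $u_2$ is conjugate to $w^{-1}$. We have thus defined an action of $\Del$. Each tile lies in one orbit of $\langle u_1,v_2\rangle$, and $v_1$ links consecutive tiles, so the action is transitive. Let $\Del'$ be the stabilizer of the exit of the last tile of the head. If there are $\ell$ tiles in all, then
\[
\ind v_1+\ind v_2+\ind u_1+\ind u_2=(2k-2\ell)+2q+2(\ell-1)=2k-2+2q.
\]
By \eqref{eq:RH}, $\Del'$ has genus $q$.

At least three of the four generators have fixed points. If the head contains $\mathsf C$, this holds for $u_1$, $v_2$, and $u_2$. Otherwise $u_1$ fixes a point of the tile $\mathsf B$ in the head, $v_2$ fixes the first tile pointwise, and $v_1$ fixes the exit of the last tile of the row. A normal subgroup of $\Del$ containing $\Del'$ therefore contains three of the generators, and so equals $\Del$. In particular, $\Del'$ lies in no subgroup of index $2$. Theorem \ref{thm:nojump} shows that $S_{\Del'}\in\calM_{n,q}$. Since $m\ge q$, a suitable tail and a suitable $t$ exist, and Theorem \ref{thm:exists} follows.

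Different choices of the tail and of $t$ give different subgroups. Indeed, $\Del'$ determines the action together with its base point. From the exit of one tile we reach the entry of the next by applying $v_1$. That tile has type $\mathsf A$ or $\mathsf B$ according as the $u_1$-orbit of its entry has length $4$ or $2$, and we reach its exit by applying $u_1^2$ or $u_1$, respectively. In this way we recover the tail and its marked points. Then $t$ is the restriction of $v_2$ to the marked points of the tiles of type $\mathsf A$ in the tail.

To count choices, select $q$ positions in the tail for tiles of type $\mathsf A$, let $t$ be any perfect matching of their $2q$ marked points, and fill the other positions arbitrarily. This gives
\[
\binom mq\frac{(2q)!}{2^q\,q!}\,2^{m-q}
=2^m\,\frac{m!}{(m-q)!}\cdot\frac1{4^q}\binom{2q}q
\ \ge\ \frac{2^m}{2q+1}\left(\frac me\right)^q
\]
subgroups. We have $m\ge n/24-2$ and $q\le n/24$. If $q\ge1$, then $n\ge54$ and $(24m/n)^q\ge(1-48/n)^{n/24}$, which is bounded away from zero. Since $24e<66$, the quantity $(66/(24e))^q/(2q+1)$ is also bounded away from zero. So the number of subgroups is at least an absolute constant times $2^{n/24}(n/66)^q$. Dividing by the factor $dk$ from Lemma \ref{lem:distinct} gives the lower bound in \eqref{eq:bounds}. The upper bound is Gelander's theorem, as noted in the introduction.
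\end{proof}

For the second progression we replace $S$ by a surface of Bauer and Catanese.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Bauer and Catanese \cite{BC} construct a ball quotient $T$ with $\chi(\calO_T)=5$ and $q(T)=0$ as a $(\bbZ/5)^2$-cover of the del Pezzo surface of degree $5$, branched to order $5$ exactly along its ten lines. The inertia groups of any two intersecting lines generate $(\bbZ/5)^2$.

Choose a conic bundle on the del Pezzo surface. Four of the lines are sections, and the other six form the three singular fibers. The composite $T\to\bbP^1$ has connected fibers. Otherwise its Stein factorization would give a cyclic cover of $\bbP^1$ of degree $5$ branched at all three points, and this curve has genus $2$, contrary to $q(T)=0$. The general fiber $D$ is thus a $(\bbZ/5)^2$-cover of $\bbP^1$ branched at four points with varying cross-ratio. So the fibration is nonisotrivial of genus $16$. It has three fibers of multiplicity $5$, and $\pi_1(T)$ maps onto
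\[
\Theta=\langle g_1,g_2,g_3\mid g_1^5=g_2^5=g_3^5=g_1g_2g_3=1\rangle.
\]

We claim that $q(T_{\Theta'})$ is the genus of $\Theta'$ whenever $\Theta'$ maps onto $\Theta^{ab}=(\bbZ/5)^2$. Let $U\subset\bbP^1$ be the complement of the three critical values, let $E$ be the fundamental group of a general conic with its four branch points removed, and let $E'$ be the kernel of $E\to(\bbZ/5)^2$. The fundamental group of the complement of the ten lines acts on $E$, preserving $E'$ and acting trivially on $E^{ab}$. It therefore acts on the finite $5$-group $E/[E',E'](E')^5$ through a $5$-group. Consequently the monodromy of $\pi_1(U)$ on $H_1(D,\bbF_5)$ is a $5$-group, and the closure of the monodromy group in $\GL(H_1(D,\bbZ_5))$ is a pro-$5$ group.

The preimage of $\Theta'$ in $\pi_1(U)$ maps onto $H_1(U,\bbF_5)$, so its image in this pro-$5$ group is dense. Hence it has the same invariants in $H^1(D,\bbQ)$ as $\pi_1(U)$. By the Leray spectral sequence and the invariant cycle theorem \cite[4.1.1]{Deligne}, the dimension of the space of invariants is the first betti number of the fibered surface minus that of the base. This difference is zero for $T$, and the claim follows.

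We now use the tiles
\[
\begin{array}{c|c|c|c|c|c}
\text{tile}&\text{size}&u&v&w=vu&\text{marked points}\\ \hline
\mathsf E&5&(1\,2\,3\,4\,5)&1&(1\,2\,3\,4\,5)&1,3\\
\mathsf F&7&(1\,2\,3\,4\,5)&(3\,6\,7\,5\,4)&(1\,2\,6\,7\,5)&1
\end{array}
\]
As before, each tile is transitive, $w$ sends marked points to unmarked points, and $\ind u+\ind v+\ind w=2p-2$ on a tile of size $p$. Moreover, $v$ fixes the marked points and their images under $w$.

Let $t$ be the product of $r$ disjoint cycles $(z_{i,1}\,\cdots\,z_{i,5})$, $1\le i\le r$. We attach tiles to the points $z_{i,j}$ as follows. For $i<r$, identify $z_{i,5}$ and $z_{i+1,1}$ with the points $1$ and $3$ of a tile $\mathsf E$. Do the same for $q$ fixed disjoint pairs among the remaining $3r+2$ points. Identify each of the other $3r+2-2q$ points with the point $1$ of a tile of its own, where $\nu\ge1$ of these tiles have type $\mathsf F$ and the rest have type $\mathsf E$. There are $\ell=4r+1-q$ tiles, and their union has
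\[
k=5\ell+2\nu=20r+5-5q+2\nu
\]
points.

By Lemma \ref{lem:join}, the permutations $g_1=j(w,t)v$, $g_2=u$, and $g_3=(twt^{-1})^{-1}$ define a transitive action of $\Theta$. Their indices add up to $2k-2\ell+8r=2k-2+2q$, so the stabilizer $\Theta'$ of $z_{1,1}$ has genus $q$. Both $g_2$ and $g_3$ have fixed points, so $\Theta'$ maps onto $\Theta^{ab}$. Hence $T_{\Theta'}\in\calM_{5k,q}$.

Each $z_{i,j}$ is reached from $z_{1,1}$ by a word in $g_1,g_2$ that does not depend on where the tiles $\mathsf F$ are placed. A point $z$ with a tile of its own carries a tile $\mathsf F$ exactly when $g_1$ moves $g_2^2(z)$. We therefore obtain $\binom{3r+2-2q}{\nu}$ distinct subgroups.

Given a large $n\equiv5(q+1)\pmod{10}$, take $k=n/5$ and $r=\lfloor k/23\rfloor$. Then $\nu=(k-20r-5+5q)/2$ is an integer, and $\nu=3r/2+O(1)$. The binomial coefficient is thus at least a constant times $2^{3n/115}/\sqrt n$. Since $3/115>1/40$, Lemma \ref{lem:distinct} completes the proof.
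\end{proof}

\begin{rem}
The congruence conditions come from the method, since the covers of a fixed surface $X$ realize only multiples of $\chi(\calO_X)$. The lattice $\Lam$ contains elements of order $3$, so by \eqref{eq:euler} every smooth surface covering Livn\'e's orbifold has $\chi(\calO)$ divisible by $3$. Within $\Lam$, the modulus $6$ could therefore be lowered at most to $3$. We do not know whether $\#\calM_{n,1}$ grows faster than linearly as $n$ runs through the primes.
\end{rem}

\end{document}
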